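\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{Remark}[equation]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\AR}{A_p^{\mathcal R}}
\newcommand{\Ah}{\widehat A_p}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Restricted weak-type weights]{Restricted weak-type weights: mixed inequalities and the failure of factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $1<p<\infty$ and let $\AR$ be the class of weights $w$ for which the maximal operator $M$ maps $L^{p,1}(w)$ into $L^{p,\infty}(w)$. We show that Jones' factorization theorem has no analogue for this class. The weights $u(M\mu)^{1-p}$, $u\in A_1$, of Carro, Grafakos and Soria form a proper subclass, which a mixed weak-type inequality distinguishes from $\AR$. More generally, $\AR$ is not of the form $A_1\cdot\mathcal V$ for any family of weights $\mathcal V$. In contrast, we prove that the Sawyer-type inequality
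$$\Big\|\frac{Mf}{v}\Big\|_{L^{p,\infty}(wv^p)}\le C\|f\|_{L^{p,1}(w)}$$
holds for every $w\in\AR$ and every $v\in A_\infty$.

As an application we extend this inequality to products of maximal functions and to multilinear Calder\'on-Zygmund operators.
\end{abstract}

\keywords{mixed weighted inequalities, restricted weak type, factorization of weights.}

\maketitle

\section{Introduction}

The structure of the Muckenhoupt weights on $\R^n$ was determined in 1980 by P. Jones:

\begin{theorem}[\cite{J}]\label{jones}
Let $1<p<\infty$. Then $w\in A_p$ if and only if $w=u_1u_2^{1-p}$ with $u_1,u_2\in A_1$.
\end{theorem}

Shortly afterwards, R. Kerman and A. Torchinsky \cite{KT} and H. M. Chung, R. Hunt and D. Kurtz \cite{CHK} found the weights for which the Hardy-Littlewood maximal operator $M$ maps $L^{p,1}(w)$ into $L^{p,\infty}(w)$. They are those for which
\begin{equation}\label{KT}
\Big(\frac{|E|}{|Q|}\Big)^p\le C\,\frac{w(E)}{w(Q)}
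\end{equation}
for all cubes $Q$ and all measurable $E\subset Q$. This class is denoted by $\AR$. We have $A_1^{\mathcal R}=A_1$, and $A_p\subsetneq\AR\subset A_\infty$ for $p>1$.

In 2015, M. J. Carro, L. Grafakos and J. Soria \cite{CGS} developed a restricted weak-type extrapolation theory that reaches the endpoint $p=1$. Since no factorization of $\AR$ was available, they worked with the weights obtained by replacing $u_2$ in Theorem \ref{jones} with a maximal function. E. Roure-Perdices \cite{R} later used an enlargement of their class for multi-variable extrapolation.

\begin{definition}
A positive Radon measure $\mu\ne0$ is \emph{admissible} if the function $M\mu(x)=\sup_{Q\ni x}\mu(Q)/|Q|$ is finite a.e. For $1<p<\infty$, the class $\Ah$ consists of the weights $u(M\mu)^{1-p}$ with $u\in A_1$ and $\mu$ admissible. The class $\widehat A_{p,\infty}$ is defined in the same way, with $M\mu$ replaced by a finite product $\prod_i(M\mu_i)^{\theta_i}$, where $\theta_i>0$ and $\sum_i\theta_i=1$.
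\end{definition}

One has $\Ah\subset\widehat A_{p,\infty}\subset\AR$. Whether $\Ah=\AR$, and whether $\AR$ has any factorization, are recorded as unknown in \cite[Sections 1 and 2]{R}. We answer both questions.

\begin{Remark}
In \cite{CGS,R} the measure is a locally integrable function $h$. With that convention $|x|^{n(p-1)}$ is left out for a trivial reason: $\lambda|\{x\in Q:Mh(x)>\lambda\}|\to0$ as $\lambda\to\infty$, so $Mh$ cannot dominate $c|x|^{-n}$ near the origin. Allowing measures removes this defect, and it makes our negative results stronger.
\end{Remark}

Our approach comes from the theory of mixed weak-type inequalities, which goes back to B. Muckenhoupt and R. Wheeden \cite{MW} and E. Sawyer \cite{S}. The following theorem, conjectured by D. Cruz-Uribe, J. M. Martell and C. P\'erez in \cite{CMP}, is due to K. Li, S. Ombrosi and C. P\'erez.

\begin{theorem}[\cite{LOP}]\label{LOP}
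If $u\in A_1$ and $v\in A_\infty$, then
$$\Big\|\frac{Mf}{v}\Big\|_{L^{1,\infty}(uv)}\le C\|f\|_{L^1(u)},$$
where $C$ depends only on $n$, the $A_1$ constant of $u$ and the $A_\infty$ constant of $v$.
\end{theorem}

K. Li, S. Ombrosi and M. B. Picardi \cite{LOPi} extended it to products of maximal functions, and we borrow their idea. One works on a band where the function under study is comparable to $v$, and one moves any other maximal function $Mg$ into $v$. This is allowed because $(Mg)^{-1}\in RH_\infty$ and multiplication by $RH_\infty$ preserves $A_\infty$. Here $RH_\infty$ is the class of weights $\rho$ with $\esssup_Q\rho\le C\rho(Q)/|Q|$ for all cubes $Q$.

For $p>1$, the best known result for $\AR$ weights is that of C. P\'erez and E. Roure-Perdices. They also treated products by the device just described.

\begin{theorem}[\cite{PR}]\label{PR}
If $1<p<\infty$, $w\in\AR$ and $wv^p\in A_\infty$, then
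\begin{equation}\label{out}
\Big\|\frac{Mf}{v}\Big\|_{L^{p,\infty}(wv^p)}\le C\|f\|_{L^{p,1}(w)}.
\end{equation}
\end{theorem}

This leaves open the analogue of Theorem \ref{LOP}, where the hypothesis falls on $v$ alone.

In \eqref{out} the weight $v$ modifies the target space. It can be made to modify the domain instead, and the two inequalities turn out to behave differently. We begin with the second one.

\begin{theorem}\label{input}
Let $1<p<\infty$, $w\in\Ah$ and $v\in A_\infty$. Then
\begin{equation}\label{in}
\|M(fv)\|_{L^{p,\infty}(w)}\le C\|f\|_{L^{p,1}(wv^p)}.
\end{equation}
\end{theorem}

\begin{theorem}\label{strict}
Let $1<p<\infty$. There are $w\in\AR\cap RH_\infty$ and $v\in RH_\infty$ for which \eqref{in} fails. Moreover, no $W\in\Ah$ satisfies $W\le w$ a.e. In particular, $\Ah\ne\AR$.
\end{theorem}

In our example $w^{-1/(p-1)}$ has infinitely many spikes of different heights. Condition \eqref{KT} only tests constant levels, and each constant level detects a bounded number of spikes. A variable level of the form $\lambda(Mg)^{-1}$ can detect as many as we wish.

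One might hope to repair the factorization by using a larger family of second factors. The main result of the paper says that this is impossible. We write $A_1\cdot\mathcal V=\{u\rho:u\in A_1,\ \rho\in\mathcal V\}$, and $RH_s$ for the reverse H\"older class with exponent $s$.

\begin{theorem}\label{nofactor}
Let $1<p<\infty$. There is $w\in\AR$ such that, whenever $w=u\rho$ with $u\in A_1$ and $\rho\in RH_{2np'}$, we have $\rho\notin\AR$. Moreover, no family of weights $\mathcal V$ satisfies $\AR=A_1\cdot\mathcal V$.
\end{theorem}

The class $\widehat A_{p,\infty}$, on the other hand, contains nothing new, because a geometric mean of maximal functions is comparable to a single one.

\begin{theorem}\label{mean}
Let $\mu_1,\dots,\mu_m$ be admissible, and let $\theta_i>0$ with $\sum_i\theta_i=1$. There is an admissible measure $\mu$ such that
$$C^{-1}M\mu\le\prod_{i=1}^m(M\mu_i)^{\theta_i}\le CM\mu\quad\text{a.e.},$$
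where $C$ depends only on $n$, $m$ and $\min_i\theta_i$. If all the $\mu_i$ are absolutely continuous, so is $\mu$.
\end{theorem}

\begin{cor}\label{chain}
For $1<p<\infty$,
$$\Ah=\widehat A_{p,\infty}\subsetneq A_1\cdot(\AR\cap RH_\infty)\subsetneq\AR.$$
\end{cor}

Unlike \eqref{in}, inequality \eqref{out} does not depend on factorization, and we obtain the full analogue of Theorem \ref{LOP}.

\begin{theorem}\label{output}
Let $1<p<\infty$, $w\in\AR$ and $v\in A_\infty$. Then \eqref{out} holds, with a constant depending only on $n$, $p$, the $\AR$ constant of $w$ and the $A_\infty$ constant of $v$.
\end{theorem}

This contains Theorem \ref{PR} (see Remark \ref{compare}) and covers the case $v^p\in A_\infty$. The measure $wv^p$ need not be locally finite. The hypothesis cannot be relaxed to $v^\delta\in A_\infty$ for all $\delta<1$: inequality \eqref{out} fails for $w=|x|^{n(p-1)}$, $v=|x|^{-n}$ and $f=\chi_{B(0,1)}$.

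The following consequence reduces to results of \cite{LOPi} when all $p_i=1$.

\begin{theorem}\label{multi}
Let $1\le p_1,\dots,p_m<\infty$, $\frac1p=\sum_i\frac1{p_i}$, $w_i\in A_{p_i}^{\mathcal R}$, $\nu=\prod_iw_i^{p/p_i}$ and $v\in A_\infty$. Then
$$\Bigg\|\frac{\prod_{i=1}^mMf_i}{v}\Bigg\|_{L^{p,\infty}(\nu v^p)}\le C\prod_{i=1}^m\|f_i\|_{L^{p_i,1}(w_i)}.$$
For bounded $f_i$ with compact support, the same holds with $\prod_iMf_i$ replaced by $T(f_1,\dots,f_m)$, where $T$ is any $m$-linear Calder\'on-Zygmund operator.
\end{theorem}

Section 2 contains the proofs of Theorems \ref{input} and \ref{strict}. Theorem \ref{nofactor} and Corollary \ref{chain} are proved in Section 3, and Theorem \ref{output} in Section 4. Section 5 gives the multilinear application. The proof of Theorem \ref{mean} is independent of the rest and is placed in Appendix A.

\section{Proof of Theorems \ref{input} and \ref{strict}}

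Weights are locally integrable and positive a.e. We write $\av f_Q=|Q|^{-1}\int_Qf$. The notation $X\lesssim Y$ means $X\le CY$, and $X\approx Y$ means $X\lesssim Y\lesssim X$. We start with some known facts; see \cite{CUN}, \cite{CR} and \cite[Lemma 2.1]{LOPi}. In each of them, the constants in the conclusion are controlled by those in the hypothesis.

\begin{lemma}\label{weights}
\
\begin{enumerate}[(a)]
\item Every $W\in A_\infty$ can be written as $u\rho$ with $u\in A_1$ and $\rho\in RH_\infty$.
\item The class $RH_\infty$ is closed under products and positive powers. If $W\in A_\infty$ and $\rho\in RH_\infty$, then $W\rho\in A_\infty$.
\item If $\mu$ is admissible, then $(M\mu)^{-1}\in RH_\infty$, with a dimensional constant.
\item If $s>1$ and $W^s\in A_\infty$, then $W\in RH_s$.
\end{enumerate}
\end{lemma}

The next lemma is a form of the condition in \cite{CHK}. We include its short proof.

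\begin{lemma}\label{crit}
Let $1<p<\infty$ and $\sigma=w^{-1/(p-1)}$. Then $w\in\AR$ if and only if
\begin{equation}\label{weakAp}
\sup_Q\ \av w_Q^{\frac1{p-1}}\,\frac{\|\sigma\chi_Q\|_{L^{1,\infty}}}{|Q|}<\infty,
\end{equation}
and each of the two constants controls the other.
\end{lemma}

\begin{proof}
Assume \eqref{KT} and let $E=\{x\in Q:\sigma(x)>\lambda\}$. Since $w(E)\le\lambda^{1-p}|E|$, we get $(\lambda|E|/|Q|)^{p-1}\le C/\av w_Q$, which is \eqref{weakAp}.

Conversely, let $B$ be the supremum in \eqref{weakAp} and let $E\subset Q$ with $|E|>0$. Put $\lambda=2B\av w_Q^{-1/(p-1)}|Q|/|E|$. Then $\sigma\le\lambda$ on at least half of $E$, so
$$w(E)\ge\tfrac12\lambda^{1-p}|E|=\tfrac12(2B)^{1-p}\Big(\frac{|E|}{|Q|}\Big)^pw(Q).\qedhere$$
\end{proof}

For $p>1$, it suffices to prove \eqref{out} and \eqref{in} for characteristic functions. Indeed, $L^{p,\infty}$ is normable, $M$ is countably subadditive, and $|f|\le\sum_j2^{j+1}\chi_{\{|f|>2^j\}}$. Also, the case $u=1$ of Theorem \ref{LOP} extends to finite measures $\mu$:
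\begin{equation}\label{LOPmeas}
v(\{M\mu>\lambda v\})\le\frac{C}{\lambda}\,\mu(\R^n),\qquad v\in A_\infty.
\end{equation}
This follows from Fatou's lemma, since $M\mu\le\liminf_{\varepsilon\to0}M(\mu*\varphi_\varepsilon)$ for a standard mollifier.

\medskip
\noindent\textbf{Proof of Theorem \ref{input}.}
Let $w=u(M\mu)^{1-p}$. We claim that, for every cube $Q$ and every $E\subset Q$,
\begin{equation}\label{test}
\Big(\frac{v(E)}{|Q|}\Big)^pw(Q)\le C\int_Ev^pw,
\end{equation}
where $C$ depends only on $n$, $p$ and the constants of $u$ and $v$.

Put $\kappa=\inf_QM\mu$. Then $\mu(3Q)\le3^n\kappa|Q|$, and $M\mu\le M(\chi_{3Q}\mu)+3^n\kappa$ on $Q$. By \eqref{LOPmeas}, for all $\lambda>0$,
\begin{align*}
v(Q\cap\{M\mu>\lambda v\})&\le v(\{M(\chi_{3Q}\mu)>\lambda v/2\})+v(Q\cap\{\lambda v<2\cdot3^n\kappa\})\\
&\le\frac{C_1\kappa|Q|}{\lambda}.
\end{align*}
Assume $v(E)>0$ and choose $\lambda=2C_1\kappa|Q|/v(E)$. The set $E'=E\cap\{M\mu\le\lambda v\}$ then satisfies $v(E')\ge v(E)/2$. On $E'$ we have $v^pw=uv(v/M\mu)^{p-1}\ge\lambda^{1-p}uv$. Therefore
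$$\int_Ev^pw\ge\tfrac12\lambda^{1-p}v(E)\essinf_Qu\approx\Big(\frac{v(E)}{|Q|}\Big)^p\kappa^{1-p}|Q|\essinf_Qu.$$
Since $w(Q)\le[u]_{A_1}\kappa^{1-p}|Q|\essinf_Qu$, this proves \eqref{test}.

Taking $v=1$, we recover the fact from \cite{CGS} that $w\in\AR$, with a constant depending only on $n$, $p$ and $[u]_{A_1}$. In particular $w$ is doubling. Now let $E$ be any measurable set. A compact subset of $\{M(v\chi_E)>\lambda\}$ is covered by the triples of disjoint cubes $Q_j$ with $v(E\cap Q_j)>\lambda|Q_j|$. By \eqref{test}, its $w$-measure is at most
$$C\sum_jw(Q_j)\le C\lambda^{-p}\int_Ev^pw.$$
This is \eqref{in} for $f=\chi_E$. \qed

\medskip
Both of our examples are perturbations of $|s|^{-1}$ near a lacunary sequence of points.

\begin{lemma}\label{glue}
Let $1<p<\infty$, $0<a_{k+1}\le a_k/4$ and $J_k=(a_k/2,3a_k/2)$ for $k\ge1$. Let $\pi_k$ be functions on $\R$, equal to $1$ outside $(-1,1)$, such that $\pi_k^{1-p}\in\AR(\R)$ uniformly in $k$. Define
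$$\sigma(s)=\frac1{|s|}\,\pi_k\Big(\frac{2(s-a_k)}{a_k}\Big)\quad(s\in J_k),\qquad\sigma(s)=\frac1{|s|}\quad\Big(s\notin\bigcup_kJ_k\Big).$$
If $\sigma\in L^{1,\infty}(\R)$, then $w(x)=\sigma(x_1)^{1-p}$ belongs to $\AR(\R^n)$, and
\begin{equation}\label{mass}
\int_{-R}^R\sigma^{1-p}\lesssim R^p,\qquad R>0.
\end{equation}
If in addition $\pi_k\ge1$ and $\pi_k^{1-p}\in RH_\infty$ uniformly in $k$, then $w\in RH_\infty$.
\end{lemma}

\begin{proof}
The quantities in \eqref{weakAp} and in the $RH_\infty$ condition depend only on the projection $I$ of the cube onto the first axis, so we may take $n=1$. Condition \eqref{KT} for $[1,3]\subset[-1,3]$ gives $\int_{-1}^1\pi_k^{1-p}\lesssim1$. Hence $w(J_k)\lesssim a_k^p$, and \eqref{mass} follows.

Suppose that $|I|\ge\operatorname{dist}(I,0)/10$. Then $I\subset[-R,R]$ with $R=11|I|$, so $\av w_I\lesssim|I|^{p-1}$. Since $\|\sigma\chi_I\|_{L^{1,\infty}}\lesssim1$, the quantity in \eqref{weakAp} is bounded. If $\pi_k\ge1$ for all $k$, then $w\le R^{p-1}$ on $I$. The weak $L^1$ bound gives $w\gtrsim|I|^{p-1}$ on half of $I$, so the $RH_\infty$ condition holds on $I$.

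Suppose now that $|I|<\operatorname{dist}(I,0)/10$. Then $|s|$ is comparable to a constant on $I$. Moreover $I$ meets at most one $J_k$, because it cannot contain $[3a_k/8,a_k/2]$. So on $I$ the weight $w$ is comparable either to a constant or to a multiple of an affine copy of some $\pi_k^{1-p}$. Both conditions on $I$ follow from the hypotheses on $\pi_k$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{strict}.}
Let $(d_k)_{k\ge1}$ be the sequence
$$2;\quad4,2;\quad8,4,2;\quad\dots$$
whose $N$-th block is $2^N,2^{N-1},\dots,2$. Put $a_1=1/2$, $a_{k+1}=2^{-d_k}a_k$ and
$$\pi_k(t)=\min\{2^{d_k},\max\{1,|t|^{-1}\}\}.$$
Let $\sigma$ and $w$ be as in Lemma \ref{glue}.

\emph{The weight $w$.} The function $\pi_k$ is comparable, with absolute constants, to the maximal function of $1+2^{d_k}\chi_{\{|t|<2^{-d_k}\}}$. So $\pi_k^{1-p}\in\AR\cap RH_\infty$ uniformly in $k$, by \eqref{test} with $v=1$ and Lemma \ref{weights}. On $J_k$ we have
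$$\sigma(s)\le\min\{2/a_{k+1},\,1/|s-a_k|\}.$$
Thus, outside $(-3/\lambda,3/\lambda)$, the inequality $\sigma>\lambda$ can only hold on an interval $J_k$ with $a_{k+1}<2/\lambda<a_k$. There is at most one such $k$, and so $|\{\sigma>\lambda\}|\le8/\lambda$. By Lemma \ref{glue}, $w\in\AR\cap RH_\infty$.

\emph{The weight $v$.} Let $T_k=\{s:|s-a_k|<a_{k+1}/2\}\subset J_k$. Then $|T_k|=a_{k+1}$ and $\sigma\approx1/a_{k+1}$ on $T_k$. Define
$$g=1+\sum_k2^{d_k}\chi_{T_k},\qquad v(x)=\frac1{Mg(x_1)},$$
with the one-dimensional maximal operator. By Lemma \ref{weights}(c), $v\in RH_\infty$.

We check that $Mg\approx2^{d_k}$ on $T_k$. The lower bound is clear. If an interval $I$ meets $T_k$ and no other $T_j$, then $\av g_I\le1+2^{d_k}$. If it meets at least two of the $T_j$, let $i$ be the smallest index involved. Then $|I|\ge a_i/8$ and $\int_I(g-1)\le\sum_{j\ge i}a_j\le2a_i$, so $\av g_I\le17$.

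\emph{The band.} For $x_1\in T_k$ we have obtained
$$\frac{\sigma(x_1)}{v(x)}\approx\frac{2^{d_k}}{a_{k+1}}=\frac{4^{d_k}}{a_k}.$$
Inside a block $d_{k+1}=d_k/2$, and hence $4^{d_{k+1}}/a_{k+1}=4^{d_k}/a_k$. So this quantity has a single value $\lambda_N$ on the $N$-th block. Let $Q_0=[-1,1]^n$, and let $E_N$ be the set of $x\in Q_0$ such that $x_1\in T_k$ for some $k$ in the $N$-th block. On $E_N$ we have $\sigma\approx\lambda_Nv$, and $\int_{E_N}\sigma(x_1)\,dx\approx N$. Therefore
\begin{equation}\label{band}
v(E_N)\approx\frac N{\lambda_N},\qquad\int_{E_N}v^pw\approx\frac N{\lambda_N^p}.
\end{equation}

Since $M(v\chi_{E_N})\ge v(E_N)/|Q_0|$ on $Q_0$, inequality \eqref{in} and \eqref{band} would give $N^p\lesssim N$ for all $N$, which is false. Finally, if $W\in\Ah$ and $W\le w$, then \eqref{test} for $W$ gives
$$v(E_N)^p\lesssim\int_{E_N}v^pW\le\int_{E_N}v^pw,$$
and we reach the same contradiction. \qed

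\section{Proof of Theorem \ref{nofactor}}

This time we place each spike of $\sigma$ at the bottom of a well. The wells make the spikes small enough to be summable in $L^{1,\infty}$. In a factorization the $A_1$ factor has to account for most of the depth of the wells, and the other factor is left with spikes that are too large.

\medskip
\noindent\emph{The weight.} Put $a_k=4^{-k}$ and $\delta_k=k^{-2p/(2p+1)}$, so that
\begin{equation}\label{deltas}
\sum_k\delta_k^{1+\frac1p}<\infty,\qquad\delta_k^{1+\frac1{2p}}=\frac1k.
\end{equation}
Let
$$\pi_k(t)=\begin{cases}\delta_k^{1+1/p}/|t|,&|t|\le\delta_k,\\ |t|^{1/p},&\delta_k<|t|<1,\\ 1,&|t|\ge1,\end{cases}$$
and define $\sigma$ and $w$ as in Lemma \ref{glue}. We can write
$$\pi_k(t)^{1-p}=\max\big\{1,\min\{|t|^{-1/p'},\delta_k^{-1/p'}\}\big\}\cdot\max\{1,\delta_k/|t|\}^{1-p}.$$
The first factor is a truncation of the $A_1$ weight $|t|^{-1/p'}$, so it lies in $A_1$ uniformly in $k$. The function $\max\{1,\delta_k/|t|\}$ is comparable to the maximal function of Lebesgue measure plus a point mass $\delta_k$ at the origin. Hence $\pi_k^{1-p}\in\AR$ uniformly in $k$, by \eqref{test} with $v=1$.

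On $J_k$ we have $\sigma(s)\le|s|^{-1}+\delta_k^{1+1/p}|s-a_k|^{-1}$, and thus
$$|\{\sigma>\lambda\}|\le\frac4\lambda\Big(1+\sum_k\delta_k^{1+\frac1p}\Big).$$
By \eqref{deltas} and Lemma \ref{glue}, $w\in\AR$.

\medskip
\noindent\emph{Factorizations of $w$.} Suppose that $w=u\rho$ with $u\in A_1$ and $\rho\in RH_r$, where $r=2np'$. Implicit constants may now depend on $u$ and $\rho$, but not on $k$. Note that $u\gtrsim1$ on $Q_0=[-1,1]^n$.

Fix $k$ and $y\in[-\frac12,\frac12]^{n-1}$. Let $P\subset Q_0$ be the cube with center $(a_k,y)$ and side $a_k$, and let $P'$ be the concentric cube with side $\delta_ka_k$. By \eqref{mass}, $\av\rho_P\lesssim\av w_P\lesssim a_k^{p-1}$. The reverse H\"older inequality gives
$$\av\rho_{P'}\le\delta_k^{-n/r}\av{\rho^r}_P^{1/r}\lesssim\delta_k^{-\frac1{2p'}}a_k^{p-1}.$$
On half of $P'$ we have $\delta_ka_k/4\le|x_1-a_k|\le\delta_ka_k/2$, and there $w\approx\delta_k^{-1/p'}a_k^{p-1}$. On at least three quarters of $P'$ we have $\rho\le4\av\rho_{P'}$. Hence $u=w/\rho\gtrsim\delta_k^{-1/(2p')}$ on at least a quarter of $P'$. Since $u\in A_1$, it follows that
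$$u\gtrsim\delta_k^{-\frac1{2p'}}\quad\text{a.e. on }P'.$$
On $P'$ we also have $\sigma(x_1)\ge\delta_k^{1+1/p}/(3|x_1-a_k|)$. Using $p'(p-1)=p$ and \eqref{deltas}, we conclude that
$$\rho(x)^{-\frac1{p-1}}=\sigma(x_1)\,u(x)^{\frac1{p-1}}\ge\frac{c\,\delta_k^{1+\frac1{2p}}}{|x_1-a_k|}=\frac c{k\,|x_1-a_k|}.$$
As $y$ was arbitrary, this holds a.e. on the slab
$$\{|x_1-a_k|<\delta_ka_k/2\}\times[-\tfrac12,\tfrac12]^{n-1}.$$
These slabs are pairwise disjoint. So for every $K$, and all $\lambda$ large enough depending on $K$,
$$\lambda\,\big|\{x\in Q_0:\rho(x)^{-\frac1{p-1}}>\lambda\}\big|\ge2c\sum_{k=1}^K\frac1k.$$
Thus $\rho^{-1/(p-1)}\notin L^{1,\infty}(Q_0)$, and $\rho\notin\AR$ by Lemma \ref{crit}.

\medskip
\noindent\emph{Arbitrary families.} Suppose that $\AR=A_1\cdot\mathcal V$, and write $w=u\rho$ with $u\in A_1$ and $\rho\in\mathcal V$. Then $u_1\rho\in\AR\subset A_\infty$ for every $u_1\in A_1$. In particular $\rho\in\AR$.

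We argue as in the description of the multipliers of $A_\infty$ in \cite{JN,CUN}. Any $W\in A_\infty$ equals $u_1\rho_1$ with $u_1\in A_1$ and $\rho_1\in RH_\infty$, so $\rho W=(u_1\rho)\rho_1\in A_\infty$ by Lemma \ref{weights}(b). By induction $\rho^j\in A_\infty$ for every $j\in\mathbb N$, and Lemma \ref{weights}(d) gives $\rho\in RH_{2np'}$. This contradicts the previous step. \qed

\medskip
\noindent\textbf{Proof of Corollary \ref{chain}.}
The equality follows from Theorem \ref{mean}, since a function comparable to an $A_1$ weight is again in $A_1$. The first inclusion holds because $(M\mu)^{1-p}\in\AR\cap RH_\infty$, and it is strict by Theorem \ref{strict}. If $u\in A_1$, $\rho\in\AR\cap RH_\infty$ and $E\subset Q$, then
$$\frac{(u\rho)(E)}{(u\rho)(Q)}\ge\frac{\rho(E)\essinf_Qu}{u(Q)\esssup_Q\rho}\gtrsim\frac{\rho(E)}{\rho(Q)}\gtrsim\Big(\frac{|E|}{|Q|}\Big)^p.$$
This gives the second inclusion, which is strict by Theorem \ref{nofactor}. \qed

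\section{Proof of Theorem \ref{output}}

We restrict to a band and sort the stopping cubes according to the ratio between the averages of $v$ and $f$, as in \cite{LOP} and \cite[Section 3]{LOPi}. The additional observation is that, for a fixed ratio, these cubes satisfy a Carleson condition with respect to $f\,dx$. This allows us to use \eqref{KT} directly.

It is enough to treat $f=\chi_E$ with $E$ bounded. Since $M$ is dominated by a finite sum of dyadic maximal operators, we may replace it by one of them, $M_d$. Fix $q>1$ with $v\in A_q$ and let
$$B=\{x:v(x)<M_df(x)\le2v(x)\}.$$
We shall prove that
\begin{equation}\label{goal}
\int_B(M_df)^pw\le C\,w(E),
\end{equation}
where $C$ depends on $v$ only through $q$ and $[v]_{A_q}$. Applying this to the weights $2^j\lambda v$, $j\ge0$, we get
$$\lambda^p\int_{\{M_df>\lambda v\}}wv^p\le\sum_{j\ge0}2^{-jp}\,C\,w(E),$$
which is the desired estimate.

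Let $a=2^{n+1}$ and $\Omega_k=\{M_df>a^k\}$. Let $\mathcal Q_k$ be the family of maximal dyadic cubes with $\av f_Q>a^k$. These satisfy $\av f_Q\le2^na^k$, so the families $\mathcal Q_k$ are disjoint. For $Q\in\mathcal Q_k$ put $G_Q=Q\setminus\Omega_{k+1}$. The sets $G_Q$ are pairwise disjoint and cover $B$. They satisfy $|G_Q|\ge|Q|/2$, and $\av f_Q\le M_df\le a\av f_Q$ on $G_Q$. Hence
\begin{equation}\label{linear}
\int_B(M_df)^pw\le a^p\sum_{l\in\mathbb Z}\sum_{Q\in\Gamma_l}\av f_Q^p\,w(B\cap G_Q),
\end{equation}
where
$$\Gamma_l=\Big\{Q\in\bigcup_k\mathcal Q_k:\ 2^l\av f_Q\le\av v_Q<2^{l+1}\av f_Q\Big\}.$$

\begin{lemma}\label{decay}
There is $\varepsilon>0$ such that $w(B\cap G_Q)\le C2^{-\varepsilon|l|}w(Q)$ for all $l\in\mathbb Z$ and $Q\in\Gamma_l$.
\end{lemma}

\begin{proof}
On $B\cap G_Q$ we have $\frac12\av f_Q\le v\le a\av f_Q$, and so
$$2^{-l-2}\av v_Q\le v\le a2^{-l}\av v_Q.$$
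For $l\le0$, Chebyshev's inequality gives $|B\cap G_Q|\le2^{l+2}|Q|$. For $l>0$, the same inequality applied to $v^{-1/(q-1)}$ gives
$$|B\cap G_Q|\le\big(a[v]_{A_q}2^{-l}\big)^{1/(q-1)}|Q|.$$
Since $w\in A_\infty$, there is $\eta>0$ such that $w(F)\le C(|F|/|Q|)^\eta w(Q)$ for all $F\subset Q$. The lemma follows.
\end{proof}

\begin{lemma}\label{pack}
For every $l\in\mathbb Z$ we have $\sum_{Q\in\Gamma_l}\av f_Q^p\,w(Q)\le C\,w(E)$, with $C$ independent of $l$.
\end{lemma}

\begin{proof}
The $A_q$ condition gives $v(Q)\le2^q[v]_{A_q}v(G_Q)$. Put $\Lambda=2^{q+1}[v]_{A_q}$. For $R\in\Gamma_l$,
\begin{equation}\label{carl}
\sum_{\substack{Q\in\Gamma_l\\Q\subset R}}|E\cap Q|\le2^{-l}\sum_{\substack{Q\in\Gamma_l\\Q\subset R}}v(Q)\le2^{q-l}[v]_{A_q}v(R)\le\Lambda|E\cap R|.
\end{equation}

Let $\Gamma\subset\Gamma_l$ be finite. We use the standard passage from Carleson families to sparse families (see \cite{LN}) to choose pairwise disjoint sets
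$$F_Q\subset E\cap Q,\qquad|F_Q|=|E\cap Q|/\Lambda,\qquad Q\in\Gamma.$$
We go through the cubes in order of increasing size. When we reach $R$, the sets already chosen that meet $R$ belong to cubes strictly contained in $R$. By \eqref{carl} their total measure is at most $(1-1/\Lambda)|E\cap R|$, so there is room for $F_R$.

Now \eqref{KT} yields
$$\sum_{Q\in\Gamma}\av f_Q^p\,w(Q)=\Lambda^p\sum_{Q\in\Gamma}\Big(\frac{|F_Q|}{|Q|}\Big)^pw(Q)\le C\Lambda^p\sum_{Q\in\Gamma}w(F_Q)\le C\Lambda^pw(E).\qedhere$$
\end{proof}

Inserting both lemmas in \eqref{linear} and summing over $l$, we obtain \eqref{goal}. This completes the proof of Theorem \ref{output}.

\begin{Remark}\label{compare}
The hypotheses of Theorem \ref{PR} imply $v\in A_\infty$. Let $W=wv^p$ and $\sigma=w^{-1/(p-1)}$, so that $v=W^{1/p}\sigma^{1/p'}$. Choose $r>1$ with $W\in RH_r$, and then $\theta<1$ such that $\frac1s:=\frac1{pr}+\frac1{p'\theta}<1$. By Kolmogorov's inequality and \eqref{weakAp}, $\av{\sigma^\theta}_Q^{1/\theta}\lesssim\av w_Q^{-1/(p-1)}$. Hence
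$$\av{v^s}_Q^{1/s}\le\av{W^r}_Q^{\frac1{pr}}\av{\sigma^\theta}_Q^{\frac1{p'\theta}}\lesssim\Big(\frac{\av W_Q}{\av w_Q}\Big)^{1/p}\lesssim\exp\av{\log v}_Q\le\av v_Q.$$
In the third step we used $\av W_Q\lesssim\exp\av{\log W}_Q$ and Jensen's inequality for $w$.
\end{Remark}

\section{A multilinear extension of Theorem \ref{output}}

The condition $v\in A_\infty$ is stable under division by maximal functions. So the argument of \cite[Section 2]{LOPi} applies, with Theorem \ref{output} as the linear input. For singular integrals we also need the following extrapolation theorem of S. Ombrosi and C. P\'erez, which extends \cite[Theorem 1.7]{CMP}.

\begin{theorem}[\cite{OP}]\label{extrap}
Let $\mathcal F$ be a family of pairs of non-negative measurable functions. Suppose that $\int FW\le C\int GW$ for all $(F,G)\in\mathcal F$ and all $W\in A_\infty$, with $C$ depending only on the $A_\infty$ constant of $W$. If $u\in A_1$ and $V^\delta\in A_\infty$ for some $\delta>0$, then
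$$\|F/V\|_{L^{1,\infty}(uV)}\le C\|G/V\|_{L^{1,\infty}(uV)},\qquad(F,G)\in\mathcal F.$$
\end{theorem}

\noindent\textbf{Proof of Theorem \ref{multi}.}
We may assume that each $f_i$ is nonzero and has finite norm, so that $0<Mf_i<\infty$ a.e. Let
$$B=\Big\{v<\prod_iMf_i\le2v\Big\},\qquad v_i=v\prod_{j\ne i}(Mf_j)^{-1}.$$
By Lemma \ref{weights}, $v_i\in A_\infty$ with a constant independent of the functions $f_j$. On $B$ we have $v_i<Mf_i\le2v_i$. H\"older's inequality gives
\begin{align*}
\int_B\nu v^p&\le\prod_i\Big(\int_B(Mf_i)^{p_i}w_i\Big)^{p/p_i}\\
&\lesssim\prod_i\Big(\int_{\{Mf_i>v_i\}}v_i^{p_i}w_i\Big)^{p/p_i}\lesssim\prod_i\|f_i\|_{L^{p_i,1}(w_i)}^p.
\end{align*}
The last step uses Theorem \ref{output} when $p_i>1$ and Theorem \ref{LOP} when $p_i=1$. Replacing $v$ by $2^j\lambda v$ and summing over $j\ge0$ proves the first assertion.

For the second, we use the inequality
$$\int|T(\vec f\,)|^pW\le C\int\Big(\prod_iMf_i\Big)^pW,\qquad W\in A_\infty,$$
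valid for bounded $f_i$ with compact support (see \cite{CF} and \cite[Corollary 3.8]{LOPTT}). The weight $\nu$ is a geometric mean of $A_\infty$ weights, so it lies in $A_\infty$. Write $\nu=u\rho$ with $u\in A_1$ and $\rho\in RH_\infty$. By Lemma \ref{weights}(b), the pairs
$$F=|T(\vec f\,)|^p\rho,\qquad G=\Big(\prod_iMf_i\Big)^p\rho$$
satisfy the hypothesis of Theorem \ref{extrap}. The function $V=\rho v^p$ satisfies $V^{1/p}=\rho^{1/p}v\in A_\infty$ and $uV=\nu v^p$. Therefore
$$\Bigg\|\frac{T(\vec f\,)}v\Bigg\|_{L^{p,\infty}(\nu v^p)}\le C\,\Bigg\|\frac{\prod_iMf_i}v\Bigg\|_{L^{p,\infty}(\nu v^p)},$$
and the first assertion finishes the proof. \qed

\section{Appendix A. Proof of Theorem \ref{mean}}

We first pass to finitely many grids by a variant of the one-third trick (compare \cite{Co}). On each grid we then construct a martingale from the running maxima of the given ones, in the spirit of J. Az\'ema and M. Yor \cite{AY}.

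\medskip
\noindent\emph{The grids.} Let $N=mn+2$ and $b=N+1$. For $1\le j\le N-1$, let $\mathcal D^j$ consist of the cubes
$$b^{-k}\big([0,1)^n+\alpha+\tfrac jN(1,\dots,1)\big),\qquad k\in\mathbb Z,\ \alpha\in\mathbb Z^n.$$
Since $bj/N-j/N$ is an integer, this is a nested $b$-adic grid. The ancestors of any of its cubes exhaust $\R^n$. Let $M^j$ be the associated maximal operator.

Given a cube of side $\ell$, choose $k$ with $N\ell<b^{-k}\le bN\ell$. In each coordinate, the division points of level $k$ of all the grids are at least $b^{-k}/N>\ell$ apart. So, for all but at most $n$ values of $j$, the cube is contained in a cube of $\mathcal D^j$ of side $b^{-k}$. As there are $mn+1$ grids, one of them serves for any $m$ given cubes at once. It follows that
\begin{equation}\label{grids}
\Phi:=\prod_i(M\mu_i)^{\theta_i}\lesssim\max_j\prod_i(M^j\mu_i)^{\theta_i}\quad\text{a.e.}
\end{equation}

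\medskip
\noindent\emph{The martingale.} Fix $j$. For $Q\in\mathcal D^j$, with parent $\widehat Q$, define
$$z_i(Q)=\frac{\mu_i(Q)}{|Q|},\qquad Z_i(Q)=\sup_{P\in\mathcal D^j,\,P\supset Q}z_i(P)\in(0,\infty),$$
$$S(Q)=\prod_iZ_i(Q)^{\theta_i},\qquad c_i(Q)=\frac{\theta_iS(Q)}{Z_i(Q)},$$
$$\Delta(Q)=\sum_i\big(c_i(\widehat Q)-c_i(Q)\big)z_i(Q).$$
We claim that
\begin{equation}\label{Delta}
0\le\Delta(Q)\le b^n\big(S(Q)-S(\widehat Q)\big).
\end{equation}
Let $r_i=Z_i(Q)/Z_i(\widehat Q)\in[1,b^n]$. If $r_i>1$, then $z_i(Q)=Z_i(Q)$. If $r_i=1$, then $c_i(\widehat Q)\le c_i(Q)$ and $z_i(Q)\le Z_i(Q)$. In both cases the $i$-th term of $\Delta(Q)$ is at least
$$\big(c_i(\widehat Q)-c_i(Q)\big)Z_i(Q)=\theta_i\big(r_iS(\widehat Q)-S(Q)\big).$$
The sum of these quantities is $S(\widehat Q)\big(\sum_i\theta_ir_i-\prod_ir_i^{\theta_i}\big)\ge0$, which proves the lower bound. In both cases, too, the $i$-th term is at most
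$$\theta_i(r_i-1)S(\widehat Q)\le b^nS(\widehat Q)\,\theta_i\log r_i.$$
Summing, we get $\Delta(Q)\le b^nS(\widehat Q)\log\big(S(Q)/S(\widehat Q)\big)$, and \eqref{Delta} follows.

Now put
$$H(Q)=\sum_ic_i(Q)z_i(Q)+\sum_{P\in\mathcal D^j,\,P\supset Q}\Delta(P),$$
where the last sum includes $P=Q$. By \eqref{Delta} and telescoping,
\begin{equation}\label{Hbounds}
\sum_ic_i(Q)z_i(Q)\le H(Q)\le(1+b^n)S(Q).
\end{equation}
Also
$$H(Q)-H(\widehat Q)=\sum_ic_i(\widehat Q)\big(z_i(Q)-z_i(\widehat Q)\big).$$
Hence $H(Q)$ is the average of $H$ over the children of $Q$.

We also have
\begin{equation}\label{record}
\sup_{P\supset Q}H(P)\ge\theta_*S(Q),\qquad\theta_*=\min_i\theta_i.
\end{equation}
Indeed, suppose that some $P\supset Q$ satisfies $z_i(P)=Z_i(P)$ for some $i$, and take the smallest such $P$. Then $S(P)=S(Q)$, and $H(P)\ge\theta_iS(P)$ by \eqref{Hbounds}. If there is no such $P$, then all the $Z_i$ are constant along the ancestors of $Q$. In that case $\sup_PH(P)\ge c_1(Q)Z_1(Q)=\theta_1S(Q)$.

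\medskip
\noindent\emph{The measure.} Let $h_k$ be the function equal to $H(Q)$ on each $Q\in\mathcal D^j$ of side $b^{-k}$. Then $\int_Qh_k=H(Q)|Q|$ whenever $Q\in\mathcal D^j$ has side at least $b^{-k}$. So a subsequence of $h_k\,dx$ converges vaguely, as $k\to\infty$, to a Radon measure $\mu^j$. We have $\mu^j(\overline Q)\ge H(Q)|Q|$, and \eqref{record} gives
\begin{equation}\label{lower}
M\mu^j(x)\ge\theta_*\sup_{Q\ni x}S(Q)=\theta_*\prod_i(M^j\mu_i(x))^{\theta_i}.
\end{equation}

For the opposite bound, let $U\ni x$ be an open cube of side $\ell$. It is covered by at most $2^n$ cubes $Q\in\mathcal D^j$ that meet it and have side in $[\ell,b\ell)$. For such a cube, $x\in3P$ for all $P\supset Q$, so $S(Q)\le3^n\Phi(x)$. By \eqref{Hbounds},
$$\mu^j(U)\le\sum_QH(Q)|Q|\lesssim\Phi(x)|U|.$$
Thus $M\mu^j\lesssim\Phi$. Together with \eqref{grids} and \eqref{lower}, this shows that $\mu=\sum_j\mu^j$ satisfies $M\mu\approx\Phi$ a.e.

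Finally, assume that the $\mu_i$ are absolutely continuous, and fix a dyadic cube $Q_0$. Since $M\mu\lesssim\sum_iM\mu_i$, we have $\lambda|Q_0\cap\{M\mu>\lambda\}|\to0$ as $\lambda\to\infty$. Let $\mu_s$ be the singular part of $\mu$, and let $\lambda>\mu(Q_0)/|Q_0|$. The maximal dyadic cubes $Q\subset Q_0$ with $\mu(Q)>\lambda|Q|$ cover $\mu_s$-almost all of $Q_0$, and they satisfy $\mu(Q)\le2^n\lambda|Q|$. Hence
$$\mu_s(Q_0)\le2^n\lambda\,|Q_0\cap\{M\mu>\lambda\}|\longrightarrow0,$$
and $\mu$ is absolutely continuous. \qed

\end{document}
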